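\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rot}{\mathcal{R}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Ionization by rotating nuclei]{The spectrum of the quantum restricted 3-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a quantum particle attracted by two Coulomb centres which rotate uniformly about an axis has no bound states, for all charges, all positive radii and all nonzero angular velocities. The Hamiltonian in the rotating frame has purely absolutely continuous spectrum, so every initial state ionizes completely. The same holds for any number of centres on one side of a plane through the axis.
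\end{abstract}

\maketitle

\section{Introduction}

Since the work of Howland \cite{howland} and Yajima \cite{yajima77}, periodically driven quantum systems have been studied through the spectrum of the Floquet operator. Its eigenvectors are states which stay bound forever. The eigenvalues are embedded in the continuum, and one expects that there are none. To prove this for a driving of fixed size is a longstanding problem, see the introduction of \cite{CLT}. The expectation can also be wrong, since there are simple models in which a bound state survives \cite{CCLR}. In this paper we solve the problem for the most basic system with moving nuclei.

In the quantum restricted three body problem two heavy bodies, which we call nuclei, move on circles about their centre of mass. A light particle moves in their Coulomb field according to Schr\"odinger's equation and does not act back on them. This describes the electron of a rotating diatomic ion. It also describes a cloud of light bosons around a circular binary. Such a cloud is called a gravitational molecule \cite{IBCZ}, and its ionization has been computed numerically and by Fermi's golden rule \cite{guo}.

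More generally we allow finitely many nuclei $a_i\in\R^3$ with charges $Z_i\in\R$, rotating rigidly about the $x_3$-axis with angular velocity $\omega\neq0$. In the rotating frame the Hamiltonian is
\[
H=-\Delta-\omega L+V,\qquad V(x)=-\sum_i\frac{Z_i}{|x-a_i|},\qquad L=-i(x_1\partial_2-x_2\partial_1).
\]
Floquet bound states are the same thing as eigenvectors of $H$. The spectrum of $H$ is the whole real line.

Scattering by rotating potentials was studied by Enss, Kostrykin and Schrader \cite{EKS}. Correggi and Dell'Antonio \cite{CD} treated a single rotating point interaction, for which the resolvent is explicit and the spectrum is absolutely continuous. For atoms in periodic electric fields there is a theory of resonances \cite{yajima82,tip}, and ionization is known to be equivalent to the absence of eigenvalues in considerable generality \cite{MS}. The closest result to ours is due to Costin, Lebowitz and Tanveer \cite{CLT}. They exclude bound states for a fixed nucleus and a forcing of arbitrary size which is radial, compactly supported and positive on its support. We know of no earlier result which excludes bound states for two moving Coulomb centres.

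We need one piece of terminology.

\begin{Definition}
A configuration of nuclei is \emph{one-sided} if no nucleus lies on the axis and all of them lie in a closed half-space whose boundary contains the axis.
\end{Definition}

Write $Z=\sum Z_i$ for the total charge. Our main result is the following.

\medskip\noindent
\textbf{Theorem A.} \emph{Let the configuration be one-sided and let $\omega\neq0$. If $Z>0$, then $H$ has no eigenvalues and its spectrum is purely absolutely continuous. For arbitrary $Z$ the same is true outside the set $\omega\Z$.}
\medskip

\begin{Remark}
Some hypothesis is necessary. If all nuclei lie on the axis and $Z>0$, then $H$ has infinitely many eigenvalues. We expect that there are none in all other cases. However, our proof does not cover a nucleus on the axis, or configurations which surround the axis.
\end{Remark}

\begin{Remark}
A single nucleus off the axis is the hydrogen atom in a circularly polarized field, written in the Kramers--Henneberger frame. There one can pass to a frame in which the Coulomb potential is radial and independent of time. For two nuclei there is no such frame.
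\end{Remark}

Any two points off the axis form a one-sided configuration. This gives the first consequence of Theorem~A.

\begin{Corollary}
For all masses, all distances between the two nuclei and all $\omega\neq0$, the quantum restricted three body problem has no bound states.
\end{Corollary}

The second consequence is complete ionization. The solution in the inertial frame with initial value $\psi_0$ is $\psi_t=e^{-i\omega tL}e^{-itH}\psi_0$.

\begin{Corollary}
Let the configuration be one-sided, $\omega\ne0$ and $Z>0$. For every $\psi_0\in L^2(\R^3)$ and every ball $B$ we have $\int_B|\psi_t|^2\to0$ as $t\to\pm\infty$.
\end{Corollary}

\begin{proof}
We may assume that $B$ is centred at the origin and that $\psi_0$ lies in the domain of $H$. By Theorem~A and the Riemann--Lebesgue lemma, $e^{-itH}(H+i)\psi_0$ tends weakly to zero. The operator $1_B(H+i)^{-1}$ is compact, see Section~\ref{sec:ham}.
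\end{proof}

The idea of the proof is as follows. An eigenfunction does not radiate, and this forces it to decay at some finite exponential rate $\kappa$. We rotate it by an imaginary angle. The nuclei then move off to complex infinity, and one-sidedness lets us control the rotated function in a half-space. Near the axis it solves a wave equation with a potential that tends to zero. Since the free equation has no decaying solution which is regular on the axis, the rotated function has a smaller growth rate than expected. Rotating back, we find that the eigenfunction decays at a rate larger than $\kappa$.

Several ingredients are borrowed. That the open channels of a bound state are overdetermined is also the starting point of \cite{CLT}. The radial estimates are of the type introduced by Kato \cite{kato} and Agmon \cite{agmon}, and the use of the optimal decay rate follows Froese and Herbst \cite{FH}. The function space of Section~\ref{sec:half} is related to the reachable spaces of the heat equation \cite{SW,ET}. Lemma~\ref{lem:red} is a red-shift estimate in the sense of Dafermos and Rodnianski \cite{DR}, applied to high derivatives as in \cite{warnick}.

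\section{Elements of spectral theory and complex analysis}

We collect the general facts that we use. The first is a special case of the main theorem of \cite{mourre}.

\begin{Theorem}[Mourre]\label{thm:mourre}
Let $H$ and $A$ be self-adjoint with a common core $\mathcal S$. Suppose that $e^{isA}$ preserves $\mathcal S$ and the domain of $H$, and is bounded on the latter locally uniformly in $s$. Suppose that the forms $i[H,A]$ and $i[i[H,A],A]$ on $\mathcal S$ are bounded. If
\[
f(H)\,i[H,A]\,f(H)\geq c f(H)^2+K
\]
with $c>0$, $K$ compact and a real $f\in C_c^\infty(\R)$ equal to $1$ near $E$, then $H$ has no singular continuous spectrum near $E$.
\end{Theorem}

The second is the two-constants theorem, see \cite[Section 4.5]{klimek}.

\begin{Theorem}\label{thm:two}
Let $O$ be a connected complex surface and let $K_0,K_1\subset O$ be compact. Suppose that $K_0$ contains a product of two real intervals in some holomorphic chart. Then there is $\theta\in(0,1)$ such that every bounded holomorphic function $F$ on $O$ satisfies
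\[
\sup_{K_1}|F|\le\big(\sup_{K_0}|F|\big)^\theta\big(\sup_O|F|\big)^{1-\theta}.
\]
\end{Theorem}

The third is classical as well, and we recall its proof.

\begin{Lemma}\label{lem:cauchy}
On the wedge $\{(x_0,x_1,y):|x_0|<x_1+\delta\}$ consider an equation with principal part $\partial_1^2-\partial_0^2+\partial_y^2$ and real-analytic lower order coefficients. For real-analytic Cauchy data on $x_0=0$ the unique smooth solution is real-analytic.
\end{Lemma}

\begin{proof}
Near $x_0=0$ this follows from the Cauchy--Kovalevskaya theorem. Fix a point and the compact light cone between it and the initial plane. Translate the coefficients and the local holomorphic solution by a small $b\in\C^3$, and solve the resulting Cauchy problem on the cone. The principal part is unchanged, so Picard iteration shows that the solution is holomorphic in $b$. For real $b$ it is the translate of the original solution. Now evaluate at the vertex.
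\end{proof}

\subsection{Harmonic polynomials}
Let $Y_n$, where $n=(l,m)$ and $|m|\le l$, be homogeneous harmonic polynomials of degree $l$ which are orthonormal on $S^2$ and satisfy $LY_n=mY_n$. Write $r^2=x\cdot x$, also for complex $x$. We use the standard facts
\begin{equation}\label{hobson}
|Y_n(x)|\le(C|x|)^l\quad(x\in\C^3),\qquad
r^{-2l-1}Y_n(x)=\frac{(-1)^l}{(2l-1)!!}\,Y_n(\partial)\frac1r .
\end{equation}
With $x'=(x_2,x_3)$ we also have Weyl's formula
\begin{equation}\label{weyl}
\frac1r=\frac1{2\pi}\int_{\R^2}e^{-|k|x_1+ik\cdot x'}\,\frac{dk}{|k|},\qquad \Re x_1>|\Im x'|.
\end{equation}

\section{The rotating Hamiltonian}\label{sec:ham}

The operator $H_0=-\Delta-\omega L$ is a sum of commuting self-adjoint operators. Its spectrum is $\R$ and the Schwartz space is a core. By interior elliptic regularity its domain embeds continuously into $H^2_{\rm loc}$. Hence $V$ and the characteristic functions of balls are $H_0$-compact. It follows that $H$ is self-adjoint on the domain of $H_0$, that its spectrum is $\R$, and that $f(H)-f(H_0)$ is compact for $f\in C_c^\infty(\R)$.

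\begin{Proposition}\label{prop:sc}
$H$ has no singular continuous spectrum.
\end{Proposition}

\begin{proof}
We use Yokoyama's conjugate operator \cite{yokoyama}
\[
A=\tfrac12\big(x\cdot F(p)+F(p)\cdot x\big),\qquad F(p)=\frac p{1+p^2},\qquad p=-i\nabla .
\]
The group $e^{isA}$ is induced by a flow in momentum space. It commutes with $L$, preserves the Schwartz space and changes $H_0$ by a bounded operator. We have $i[H_0,A]=2p^2/(1+p^2)$, and the second commutator is bounded too.

Write $V=V_1+V_2$, where $V_1$ has compact support and $V_2$ is a smooth symbol of order $-1$. The commutator $[V_2,A]$ has a symbol of order $-1$ in $x$ and $-2$ in $p$. So it is compact, and $[[V_2,A],A]$ is bounded. For $\chi\in C_c^\infty$ the operators $\chi A$ and $\chi A^2$ map $L^2$ to $H^1$ and $H^2$. By Hardy's inequality $V_1A$, $V_1A^2$ and $AV_1A$ are bounded. Since $f(H)V_1$ is compact, so is $f(H)[V,A]f(H)$.

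Let $2\delta=\operatorname{dist}(E,\omega\Z)>0$ and let $f$ be supported within distance $\delta$ of $E$. Then $p^2\ge\delta$ on the range of $f(H_0)$, so Theorem~\ref{thm:mourre} applies at $E$. As $\omega\Z$ is countable, the proposition follows.
\end{proof}

It remains to exclude eigenvalues. From now on we suppose that $H\psi=E\psi$ with $0\ne\psi\in L^2$, and that
\begin{equation}\label{standing}
Z>0\quad\text{or}\quad E\notin\omega\Z .
\end{equation}
The function $\psi$ is real-analytic away from the nuclei. After a rotation about the axis and a reflection we may assume that $\omega>0$ and
\begin{equation}\label{onesided}
a_i=(\alpha_i,\beta_i,y_i),\qquad \alpha_i\le0,\qquad(\alpha_i,\beta_i)\neq(0,0).
\end{equation}
We put $Z_*=\sum|Z_i|$, $a=\max|a_i|$ and
\[
\kappa=\sup\{\mu\ge0:e^{\mu r}\psi\in L^2\}.
\]

\section{Far from the nuclei}

In this section we do not use \eqref{onesided}. Our goal is to write $\psi$ as a superposition of multipoles times Gaussians.

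\begin{Proposition}\label{prop:far}
We have $\kappa>0$. For every $0<M<\kappa^2$ there are constants $R,\Lambda$ and functions $b_n$ on $(0,\infty)$ with $\sum_n\Lambda^{-l}\int e^{MT}|b_n|\,dT<\infty$ such that for $r\ge R$
\begin{equation}\label{expansion}
\psi=\sum_n\psi_n,\qquad\psi_n(x)=R^{l+1}r^{-2l-1}Y_n(x)\int_0^\infty e^{-(r^2-R^2)/4T}\,b_n(T)\,dT .
\end{equation}
\end{Proposition}

The proof rests on three lemmas. Two elementary estimates needed for the third are postponed to the Appendix.

For $r>a$ we have $V=\sum_{j\geq0}r^{-j-1}V^j(x/r)$, where $V^0=-Z$ and $V^j$ is a spherical harmonic of degree $j$ bounded by $Z_*a^j$. Its matrix elements $V^j_{nn'}$ are bounded by $Z_*a^j$ and vanish unless $|l-l'|\le j$ and $|m-m'|\le j$. Thus each row and column has at most $(2j+1)^2$ nonzero entries. Put $\eps_n=E+\omega m$ and $\psi=r^{-1}\sum u_n(r)Y_n(x/r)$. Then
\begin{equation}\label{system}
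-u_n''+\Big(\frac{l(l+1)}{r^2}-\eps_n-\frac Zr\Big)u_n=S_n:=-\sum_{j\ge1}\sum_{n'}r^{-j-1}V^j_{nn'}u_{n'} .
\end{equation}

Let $\phi$ be a smooth increasing function on $[R,\infty)$ with $\phi(R)=0$, and let $v_n=e^\phi u_n$. With
\[
q=\phi'^2-\phi''-\frac{l(l+1)}{r^2}+\eps_n+\frac Zr,\qquad J=r^2\big(|v_n'|^2+q|v_n|^2\big)
\]
we have $v_n''-2\phi'v_n'+qv_n=-e^\phi S_n$, and hence the virial identity
\begin{equation}\label{virial}
J'=(2r+4r^2\phi')|v_n'|^2+(r^2q)'|v_n|^2-2r^2\Re\big(e^\phi S_n\bar v_n'\big).
\end{equation}
On the other hand, suppose that $\phi'^2+\eps_n\le l(l+1)r^{-2}-d$ for some $d>0$, and that $R\geq 2|Z|/d$. Multiply \eqref{system} by $e^{2\phi}\bar u_n$, at first with $\phi$ truncated at a constant. For $u_n\in L^2$ this gives the Agmon estimate
\begin{equation}\label{agmon}
\int_R^\infty|v_n|^2\le C_d\,|u_n(R)u_n'(R)|+C_d\int_R^\infty|e^\phi S_n|^2 .
\end{equation}

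\begin{Lemma}\label{lem:decay}
$\kappa>0$.
\end{Lemma}

\begin{proof}
Choose $d>0$ such that every negative $\eps_n$ is at most $-2d$. Put $\mu=\sqrt d$, and for $N=\frac12,1,\frac32,\dots$ let
\[
\phi=N\log\frac{N+\mu r}{N+\mu R}.
\]
Then $\phi'\le\mu$, so \eqref{agmon} applies if $\eps_n<0$. The function $r^2(\phi'^2-\phi'')=(1+\frac1N)(r\phi')^2$ is increasing. Hence if $\eps_n\ge0$ and $R$ is large, \eqref{standing} gives
\[
(r^2q)'\ge2\eps_nr+Z\ge c>0,\qquad J(R)\ge-l(l+1)|u_n(R)|^2 .
\]

Assume by induction that $r^{N-1/2}\psi\in L^2$. Since $\sum|S_n|^2\le Cr^{-4}\sum|u_n|^2$, we have $r^{N+3/2}S_n\in L^2$. Let $\eps_n\ge0$ and $Q=\eps_n+Z/r$. The homogeneous equation has a basis of solutions asymptotic to $Q^{-1/4}\exp(\pm i\int\sqrt Q)$, see \cite[Chapter 6]{olver}, and no nontrivial solution is square integrable. So $u_n$ is given by variation of constants from infinity, and
\[
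|u_n'|+\sqrt Q\,|u_n|\le C_n\int_r^\infty(t/r)^{1/4}|S_n(t)|\,dt=o(r^{-N-1}).
\]
Thus $J\to0$ at infinity. Integrating \eqref{virial} we obtain
\[
c\int_R^\infty|v_n|^2\le l(l+1)|u_n(R)|^2+\frac12\int_R^\infty r^3|e^\phi S_n|^2 .
\]
The boundary terms here and in \eqref{agmon} are summable because $\psi$ is smooth. Therefore
\[
\int_R^\infty\sum_n|v_n|^2\le C_R+C\int_R^\infty r^{-1}\sum_n|v_n|^2,
\]
where $C_R$ is independent of $N$ and $C$ is independent of $N$ and $R$. The right side is finite, which completes the induction. For large $R$ the last term can be absorbed. Letting $N\to\infty$ we get $e^{\mu r}\psi\in L^2$.
\end{proof}

Now fix $M\in(0,\kappa^2)$. Increasing $M$ slightly, we find $d\in(0,M/2)$ such that $|\eps_n+M|\ge2d$ for all $n$. We call $n$ \emph{open} if $\eps_n>-M$ and \emph{closed} otherwise. Put $\mu^2=M-d$.

\begin{Lemma}\label{lem:unique}
Let $R$ be large and let $(u_n)$ solve \eqref{system} on $(R,\infty)$. Suppose that $\sum\int e^{2\mu'r}|u_n|^2<\infty$ for some $\mu'>\mu$, that $\sum l^2|u_n(R)|^2<\infty$, and that $u_n(R)=0$ for closed $n$. Then all $u_n$ vanish.
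\end{Lemma}

\begin{proof}
Fix an integer $N$. For the index $n$ we use the weight with
\[
\phi'=\sqrt{k^2r^{-2}+\mu^2},\qquad k=\min(l,N).
\]
The sum $I=\sum\int|v_n|^2$ is finite. If $|l-l'|\le j$, the ratio of the two weights $e^\phi$ is at most $(r/R)^j$. Hence
\[
\sum_n|e^\phi S_n|^2\le C(rR)^{-2}\sum_n|v_n|^2 .
\]
For closed $n$ we apply \eqref{agmon}, which has no boundary term. For open $n$ we have $\eps_n+\mu^2\ge d$ and
\[
r^2q=(\eps_n+\mu^2)r^2+Zr+k^2-l(l+1)+\frac{k^2}{\sqrt{k^2+\mu^2r^2}} .
\]
The last term is at least $k-\mu r$, and its derivative is at least $-\mu$. So for large $R$ we have $(r^2q)'\ge1$. Moreover $J(R)\ge0$ if $l\le N$, and $J(R)\ge-l(l+1)|u_n(R)|^2$ in general. By the decay assumption and \eqref{system}, $J\to0$ along a sequence. Since $\phi'\ge\mu$, identity \eqref{virial} gives
\[
\int|v_n|^2\le-J(R)+\frac1{4\mu}\int r^2|e^\phi S_n|^2 .
\]
Summing, we find $I\le CR^{-2}I+\sum_{l>N}l(l+1)|u_n(R)|^2$. Thus $I\to0$ as $N\to\infty$. But $I\ge\sum\int|u_n|^2$.
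\end{proof}

For the third lemma we introduce
\[
P_l(T)=\frac{R^2}{4T^2}+\frac{l-\frac12}T,\qquad
\theta_l=\min\{M,(M+d-P_l)_+\},\qquad W_l(T)=\exp\int_0^T\theta_l .
\]
The weights $W_l\geq1$ are nondecreasing in $T$. We check in the Appendix that
\begin{equation}\label{weights}
W_{l+1}\le W_l\le C_0W_{l+1},\qquad W_l(T)\ge c_R\,\Lambda^{-l}e^{MT},
\end{equation}
where $C_0$ and $\Lambda$ do not depend on $R$.

\begin{Lemma}\label{lem:exist}
Let $R$ be large. Let numbers $c_n$ be given for the closed $n$, with $\sum(1+l)|c_n|<\infty$. Then there are functions $b_n$ with
\[
\|b\|:=\sum_n(1+l)\int W_l|b_n|\,dT<\infty,\qquad\int b_n\,dT=c_n\ \text{ for closed }n,
\]
such that $u_n=R(R/r)^l\int e^{-(r^2-R^2)/4T}b_n\,dT$ solves \eqref{system} on $(R,\infty)$.
\end{Lemma}

\begin{proof}
\textbf{Step 1: }\emph{The equation for $b_n$.}

With $u_n=R(R/r)^lg_n$ the system becomes
\[
-g_n''+\frac{2l}rg_n'-\eps_ng_n=-\sum_{j\ge0}\sum_{n'}V^j_{nn'}R^{-j-1}\Big(\frac Rr\Big)^{2k}g_{n'},\qquad k=\frac{1+j-l+l'}2 .
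\]
Here $k=\frac12$ or $k\ge1$. The operator on the left sends the Gaussian $G_T=e^{-(r^2-R^2)/4T}$ to $-\partial_TG_T-(P_l+\eps_n)G_T$. Furthermore
\[
(R/r)^{2k}=\int_0^\infty e^{-\sigma(r^2-R^2)}\,d\mathfrak g_k(\sigma),\qquad
d\mathfrak g_k=\frac{R^{2k}\sigma^{k-1}e^{-R^2\sigma}}{\Gamma(k)}\,d\sigma,
\]
and $\mathfrak g_k$ is a probability measure. We regard $b_n\,dT$ as a measure in the variable $\sigma=1/4T$ and write $*$ for convolution in $\sigma$. After an integration by parts in $T$ it suffices to solve
\begin{equation}\label{beq}
b_n'-(P_l+\eps_n)b_n=F_n:=-\sum_{j\ge0}\sum_{n'}V^j_{nn'}R^{-j-1}\,\mathfrak g_k*b_{n'} .
\end{equation}

\medskip\noindent
\textbf{Step 2: }\emph{Solution by contraction.}

Lemma~\ref{lem:kernel} provides right inverses $\mathcal G_n$ of the operator on the left of \eqref{beq}, and numbers $\sigma_n$, such that
\begin{equation}\label{kernel}
\int W_l|\mathcal G_nF|\,dT\le C\int\Big(1+\Big|\frac1{4T}-\sigma_n\Big|^{-1/3}\Big)W_l|F|\,dT .
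\end{equation}
For closed $n$ we have $\int\mathcal G_nF=0$, and there is a positive homogeneous solution $b_n^0$ with $\int b_n^0=1$ and $\int W_lb_n^0\le C$. All constants are independent of $n$ and of large $R$. We solve
\[
b_n=c_nb_n^0+\mathcal G_nF_n ,
\]
where the first term is omitted for open $n$.

Convolution with $\mathfrak g_k$ moves mass to smaller $T$, where the weights are smaller. In the variable $\xi=R^2\sigma$ the density of $\mathfrak g_k$ is at most $1+\xi^{-1/2}$. Hence
\[
\sup_{\sigma_0}\int|\sigma-\sigma_0|^{-1/3}\,d\mathfrak g_k(\sigma)\le CR^{2/3}
\]
uniformly in $k$. By \eqref{weights} and \eqref{kernel} the map $b\mapsto(\mathcal G_nF_n)$ has norm at most
\[
CR^{-1/3}\sum_{j\ge0}(1+j)(2j+1)^2(C_0a/R)^j .
\]
For large $R$ it is a contraction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:far}]
Apply Lemma~\ref{lem:exist} with the boundary values of $\psi$, that is, with $c_n=u_n(R)/R$. We have
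\begin{equation}\label{amgm}
\frac{r^2-R^2}{4T}+MT\ge\sqrt{M(r^2-R^2)} .
\end{equation}
By \eqref{weights}, the solution we obtain is $O(e^{-\sqrt Mr})$ in $\ell^1$ for $r\ge\Lambda R$. It is bounded in $\ell^1$ for $R\le r\le\Lambda R$. So Lemma~\ref{lem:unique} applies to its difference with the coefficients of $\psi$, and the two coincide.
\end{proof}

The series \eqref{expansion} also makes sense for complex $x$. From \eqref{hobson} and \eqref{amgm} we obtain the following.

\begin{Corollary}\label{cor:holo}
For every $0<M<\kappa^2$ there is $C$ such that the series \eqref{expansion} extends $\psi$ holomorphically to
\[
\mathcal D=\{x\in\C^3:\Re r^2>C,\ |r^2|>C|x|\},
\]
and $|\psi|\le C\exp(-\sqrt{M\Re r^2})$ on $\mathcal D$.
\end{Corollary}

\begin{Corollary}
$\kappa<\infty$.
\end{Corollary}

\begin{proof}
Otherwise $\psi$ and its derivatives decay faster than any exponential. Let $\phi=\lambda(r-\log r)$. The operator $e^\phi(H_0-E)e^{-\phi}$ has symmetric part $H_0-E-|\nabla\phi|^2$ and antisymmetric part $2\nabla\phi\cdot\nabla+\Delta\phi$. The latter commutes with $L$. On $r\geq2$ the Hessian of $\phi$ is positive and $\Delta^2\phi=-2\lambda r^{-4}$. So for $v\in C_c^\infty(\{r>2\})$ the usual commutator computation gives
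\[
\|e^\phi(H_0-E)e^{-\phi}v\|^2\ge\int\big(4\phi''\phi'^2-\Delta^2\phi\big)|v|^2\ge\lambda^3\|v/r\|^2 .
\]
By approximation this holds for $v=e^\phi\chi\psi$, where $\chi=0$ for $r\le R$ and $\chi=1$ for $r\ge R+1$, with $R$ large. Since $|V|\le C/r$ on the support of $\chi$, we get $\|v/r\|\le Ce^{\phi(R+1)}$ for large $\lambda$. Letting $\lambda\to\infty$ shows that $\psi=0$ for $r>R+1$. By analyticity $\psi=0$, a contradiction.
\end{proof}

\section{Complex rotations in a half-space}\label{sec:half}

We use the coordinates $z=x_1+ix_2$, $w=x_1-ix_2$ and $y=x_3$ on $\C^3$. In them $\Delta=4\partial_z\partial_w+\partial_y^2$ and $L=z\partial_z-w\partial_w$. The map
\[
\Rot_\tau(z,w,y)=(e^\tau z,e^{-\tau}w,y)
\]
is a rotation by an imaginary angle, and it preserves $r^2$. Put
\[
\gamma_0=-\frac{E+\kappa^2}\omega .
\]
Corollary~\ref{cor:holo} controls $\psi(\Rot_\tau x)$ for real $x$ with $|x|\geq Ce^{\tau}$. We now extend this control to a half-space which does not depend on $\tau$.

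\begin{Proposition}\label{prop:half}
For every $\gamma>\gamma_0$ there are $D\geq1$ and a smooth function $U$ on $[0,\infty)\times\{x\in\R^3:x_1\ge D\}$, real-analytic in $x$, with the following properties.
\begin{itemize}
\item[(i)] For every $\tau_0$ we have $U(\tau,x)=\psi(\Rot_\tau x)$ if $\tau\le\tau_0$ and $x_1$ is large enough.
\item[(ii)] $\partial_\tau U=LU$.
\item[(iii)] $\|\partial_x^\alpha U(\tau,x_1,x_2,\cdot)\|_{L^2(\R)}\le C_\alpha e^{\gamma\tau-\kappa x_1/2}$ for all multi-indices $\alpha$.
\end{itemize}
\end{Proposition}

The function $U$ will solve a backward heat equation. We first describe a space in which this equation is well posed.

\subsection{The function space}
For $p=(p_0,k)\in\C\times\R^2$ let $e_p(x)=e^{-p_0x_1+ik\cdot x'}$ and $p^2=p_0^2-|k|^2$, so that $\Delta e_p=p^2e_p$. For $M\ge0$ let
\[
\Gamma_M=\big\{p:\Re p_0\ge\sqrt{M+(\Im p_0)^2+|k|^2}\big\}.
\]
Then $\Re p^2\ge M$ on $\Gamma_M$, and $\Gamma_M+\Gamma_0\subset\Gamma_M$ by the triangle inequality.

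Fix $M\in(\kappa^2/4,\kappa^2)$. Let $X_D$ be the space of functions on $\{x_1>D\}$ of the form $u=\int_{\Gamma_M}e_p\,\Phi(p)\,dp$ with
\[
\int_\C e^{-D\Re p_0}\,\|\Phi(p_0,\cdot)\|_{L^2(\R^2)}\,d^2p_0<\infty .
\]
The norm of $u$ is the infimum of this quantity over all $\Phi$ which represent $u$. Point evaluations are continuous, so $X_D$ is a Banach space. On $\Gamma_M$ we have $|k|,|\Im p_0|,\sqrt M\le\Re p_0$. Hence the elements of $X_D$ are real-analytic, $\Delta:X_D\to X_{D+1}$ is bounded, and
\begin{equation}\label{trace}
\|\partial^\alpha u(x_1,x_2,\cdot)\|_{L^2(\R)}\le C_{\alpha,D}\,e^{-\sqrt Mx_1}\|u\|_{X_D},\qquad x_1\ge D+1 .
\end{equation}
If $g=\int e_p\,d\lambda(p)$ for a complex measure $\lambda$ on $\Gamma_0$, then convolution with $\lambda$ shows that
\begin{equation}\label{mult}
\|gu\|_{X_D}\le\|u\|_{X_D}\int e^{-D\Re p_0}\,d|\lambda| .
\end{equation}

\begin{Lemma}\label{lem:semi}
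Multiplication of $\Phi$ by $e^{-\tau p^2}$, $\tau\ge0$, defines a strongly continuous semigroup $e^{-\tau\Delta}$ on $X_D$ of norm at most $e^{-M\tau}$.
\end{Lemma}

\begin{proof}
We only have to check that $e^{-\tau p^2}\Phi$ represents zero whenever $\Phi$ does. By Fourier uniqueness, for almost every $k$ the function
\[
\zeta\mapsto\int e^{-p_0\zeta}\Phi(p_0,k)\,d^2p_0
\]
vanishes for $\zeta>D$. It is holomorphic in the sector $|\arg(\zeta-D)|<\pi/4$, so it vanishes there. Let $\mathcal C$ be the boundary of the sector $|\arg\zeta|\le\pi/4$, oriented upwards. Deforming the imaginary axis to $\mathcal C$, we see that for $p\in\Gamma_M$ and $\tau>0$
\[
e^{-\tau p_0^2}=\frac1{i\sqrt{4\pi\tau}}\int_{\mathcal C}e^{\zeta^2/4\tau}e^{-p_0\zeta}\,d\zeta .
\]
The integral of the absolute value is at most $C/(\Re p_0-|\Im p_0|)\le C\Re p_0/M$. So for $x_1>D$ Fubini's theorem gives $\int e^{-\tau p_0^2}e^{-p_0x_1}\Phi(p_0,k)\,d^2p_0=0$.
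\end{proof}

The next lemma is where one-sidedness is essential.

\begin{Lemma}\label{lem:pot}
For $\tau\ge0$, multiplication by $V_\tau=V\circ\Rot_\tau$ has norm at most $Z_*/D$ on $X_D$ and depends continuously on $\tau$.
\end{Lemma}

\begin{proof}
We have $(\Rot_\tau x-a_i)^2=(x-\Rot_{-\tau}a_i)^2$, and in Cartesian coordinates
\[
\Rot_{-\tau}a_i=(\alpha_i\cosh\tau-i\beta_i\sinh\tau,\ \beta_i\cosh\tau+i\alpha_i\sinh\tau,\ y_i).
\]
By \eqref{weyl} the $i$-th Coulomb potential is represented by a measure on $\{p_0=|k|\}\subset\Gamma_0$. Its density has absolute value at most
\[
\frac1{2\pi|k|}\,e^{|k|(\alpha_i\cosh\tau+|\alpha_i|\sinh\tau)}\le\frac1{2\pi|k|},
\]
because $\alpha_i\le0$. Now use \eqref{mult} and dominated convergence.
\end{proof}

\begin{Lemma}\label{lem:in}
There are an expansion \eqref{expansion} and a constant $C$ such that $\sum_ne^{l\tau}\|\psi_n\|_{X_D}<\infty$ whenever $\tau\geq0$ and $D\ge Ce^\tau$.
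\end{Lemma}

\begin{proof}
Choose $\eta>0$ with $M+2\eta<\kappa^2$, and use Proposition~\ref{prop:far} with $M+2\eta$ in place of $M$. By \eqref{hobson}, \eqref{weyl} and \eqref{mult}, multiplication by $r^{-2l-1}Y_n(x)$ has norm at most
\[
\frac1{(2l-1)!!}\int_0^\infty(Ct)^le^{-Dt}\,dt\le(C/D)^{l+1}.
\]
So it suffices to show that $\|e^{-(r^2-R^2)/4T}\|_{X_D}\le Ce^{(M+2\eta)T}$ for $D\ge R+1$.

Fourier inversion gives $e^{-r^2/4T}=-i(T/\pi)^{3/2}\int\!\!\int e^{Tp^2}e_p\,dp_0\,dk$, with $p_0$ on the imaginary axis. For $x_1>0$ we can move this contour to the right branch of any hyperbola $\Re p^2=\mathrm{const}>0$. Let $M'\ge M$, and average over the constants in $[M',M'+\eta]$. We obtain a density supported in $\Gamma_{M'}$ and bounded by $CT^{3/2}|p_0|e^{(M'+\eta)T}$. Therefore
\[
\|e^{-(r^2-R^2)/4T}\|_{X_D}\le C\exp\Big(\frac{R^2}{4T}+(M'+2\eta)T-(D-1)\sqrt{M'}\Big).
\]
If $T\ge R/(2\sqrt M)$ we take $M'=M$. Otherwise we take $\sqrt{M'}=R/2T$, and the exponent is at most $2\eta T$.
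\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:half}]
Choose $M$ so close to $\kappa^2$, and then $D$ so large, that $\psi\in X_D$ and $-E-M+Z_*/D\le\omega\gamma$. By Lemmas~\ref{lem:semi} and~\ref{lem:pot} the equation
\begin{equation}\label{backward}
\omega\,\partial_\tau U=(-\Delta-E+V_\tau)U,\qquad U(0)=\psi,
\end{equation}
in Duhamel's integral form, has a unique continuous solution in $X_D$. It satisfies $\|U(\tau)\|\le e^{\gamma\tau}\|\psi\|$, and it is $C^1$ with values in $X_{D+1}$. After renaming $D+1$ as $D$, estimate \eqref{trace} gives (iii).

Fix $\tau_0$. By Lemma~\ref{lem:in} the series $\psi\circ\Rot_\tau=\sum e^{m\tau}\psi_n$ converges in $X_{D_0}$ for complex $|\tau|\le\tau_0+1$, provided that $D_0$ is large. For imaginary $\tau$ it satisfies the differential equation \eqref{backward}, which is then the rotated eigenvalue equation. By analytic continuation it does so for real $\tau$ as well. Hence it satisfies Duhamel's formula in $X_{D_0+1}$. Uniqueness in this space gives (i).

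Property (ii) holds for large $x_1$ by (i), and then everywhere by analyticity in $x$. It implies that $U$ is smooth.
\end{proof}

\section{Reaching the axis}

Fix $\gamma$ with $\gamma_0<\gamma<-E/\omega$, let $D$ and $U$ be as in Proposition~\ref{prop:half}, and put
\[
u(\tau,\rho,y)=U(\tau,\rho,0,y),\qquad\tau\ge0,\quad\rho\ge D .
\]
In this section we show that regularity on the axis improves the growth rate $\gamma$ by a fixed amount.

\begin{Proposition}\label{prop:gain}
For every $\gamma_1>\gamma-\frac1{16}$ the function $e^{-\gamma_1\tau}\rho^{1/2}u$ lies in the Sobolev space $H^2(\{\tau>0,\ \rho>2D,\ y\in\R\})$.
\end{Proposition}

\subsection{The wave equation}
For real $z,w,y$ the eigenvalue equation
\begin{equation}\label{wave}
4\partial_z\partial_w\Psi+\partial_y^2\Psi+\omega(z\partial_z-w\partial_w)\Psi+(E-V)\Psi=0
\end{equation}
is a wave equation with time $(z-w)/2$. Here $V=-\sum Z_iQ_i^{-1/2}$, where
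\begin{equation}\label{Q}
Q_i=(z-\alpha_i)(w-\alpha_i)+\beta_i^2+(y-y_i)^2+i\beta_i(z-w).
\end{equation}
By \eqref{onesided} there is $\delta>0$ such that no $Q_i$ takes a value in $(-\infty,0]$ on the wedge $z,w>-\delta$. So $V$ is analytic on this wedge, and $\psi$ is analytic near the half-plane $z=w>-\delta$. By Lemma~\ref{lem:cauchy}, $\psi$ continues to a real-analytic solution $\Psi$ of \eqref{wave} on the wedge.

We compare $\Psi$ with the extension of Corollary~\ref{cor:holo} by analytic continuation from $z=w$. If $(z,w)$ stays in a compact set and $|y|$ is large, the two agree. Hence $\Psi$ and its derivatives decay exponentially in $y$, locally uniformly in $(z,w)$. In the same way, Proposition~\ref{prop:half}(i) gives
\begin{equation}\label{match}
\Psi(\rho e^\tau,\rho e^{-\tau},y)=u(\tau,\rho,y)
\end{equation}
for $\tau\le\tau_0$ and large $\rho$. Both sides are analytic in $\rho$, so \eqref{match} holds for all $\tau\ge0$ and $\rho\ge D$.

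We pass to coordinates which are regular at $w=0$, namely
\[
t=\log z=\tau+\log\rho,\qquad s=zw=\rho^2,\qquad h(t,s,y)=\Psi(e^t,se^{-t},y).
\]
For $s\geq0$ equation \eqref{wave} becomes
\[
\mathcal Ph=Vh,\qquad\mathcal P=4(\partial_t+s\partial_s+1)\partial_s+\partial_y^2+\omega\partial_t+E .
\]
The potential is now small:
\begin{equation}\label{small}
|\partial_s^jV|\le C_je^{-t/2},\qquad t\ge0,\quad s\geq0 .
\end{equation}
Indeed, $\partial_sQ_i$ is bounded and independent of $s$, and $|Q_i|\ge cz$. The last bound follows from $\Re Q_i\ge|\alpha_i|z$ if $\alpha_i<0$. If $\alpha_i=0$, then $|\Im Q_i|\ge|\beta_i|z/2$ for $w\le z/2$, and $\Re Q_i\ge z^2/2$ otherwise.

Let $\chi$ be a smooth function which vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Put
\[
v=\chi\big(t-\tfrac12\log(1+s)\big)\,h .
\]
We write $f\in\mathcal O(\gamma)$ if $f$ vanishes for $t\le1$ and
\[
\|(1+s)^N\partial_s^jf(t)\|_{L^2(ds\,dy)}\le C_{N,j}e^{\gamma t}\qquad\text{for all }N,j .
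\]
By \eqref{match} and Proposition~\ref{prop:half}, the functions $v$ and $\partial_tv$ satisfy these bounds in the region $s\ge D^2$. Moreover
\begin{equation}\label{veq}
\mathcal Pv=Vv+f_0,
\end{equation}
where $f_0$ is supported in $1\le t-\frac12\log(1+s)\le2$. There $\rho$ is comparable to $e^t$ for large $t$, so $f_0\in\mathcal O(\gamma')$ for every $\gamma'$.

\begin{Lemma}\label{lem:red}
$v\in\mathcal O(\gamma)$ and $\mathcal Pv\in\mathcal O(\gamma-\frac12)$.
\end{Lemma}

\begin{proof}
The second assertion follows from the first by \eqref{small} and \eqref{veq}. Let $\zeta(s)$ be a cut-off function equal to $1$ on $[0,D^2]$ and supported in $[0,2D^2]$. Put $g=e^{\omega s/4}\zeta v$ and $g_n=\partial_s^ng$. Then
\[
4(\partial_t+s\partial_s+1)g_1-2\omega sg_1+\partial_y^2g+\Big(E-\omega+\frac{\omega^2s}4\Big)g=Vg+f
\]
with $f\in\mathcal O(\gamma)$. Differentiating $n$ times we get
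\begin{multline*}
4(\partial_t+s\partial_s+n+1)g_{n+1}-2\omega sg_{n+1}+\partial_y^2g_n\\
+\Big(E-\omega-2\omega n+\frac{\omega^2s}4\Big)g_n+\frac{n\omega^2}4g_{n-1}=\partial_s^n(Vg+f).
\end{multline*}
We take the real inner product with $g_{n+1}$ in $L^2(e^{\lambda s}ds\,dy)$, where $\lambda=2+4\omega$. Since $g$ vanishes for large $s$, integration by parts gives
\[
\|g_j\|\le\frac2\lambda\|g_{j+1}\|,\qquad
\Re\langle\partial_y^2g_n,g_{n+1}\rangle=-\frac12\int e^{\lambda s}\,\partial_s|\partial_yg_n|^2\ge0 .
\]
The terms proportional to $n$ contribute at least
\[
n\Big(4-\frac{4\omega}\lambda-\frac{\omega^2}{\lambda^2}\Big)\|g_{n+1}\|^2\ge2n\|g_{n+1}\|^2 .
\]
Apart from the time derivative, the remaining terms on the left are bounded by $C\|g_{n+1}\|^2$, with $C$ independent of $n$. Using \eqref{small} we conclude that
\[
\frac d{dt}\|g_{n+1}\|\le\Big(C-\frac n2+C_ne^{-t/2}\Big)\|g_{n+1}\|+C_ne^{\gamma t}.
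\]
For all large $n$ Gronwall's inequality gives $\|g_{n+1}\|=O(e^{\gamma t})$. This also bounds the lower derivatives.
\end{proof}

\subsection{The Laplace transform}
Let $\hat v(\nu)=\int e^{-\nu t}v(t)\,dt$ for $\Re\nu>\gamma$, regarded as an even function of $\rho\in\R$ and a function of $y$. Fix $\gamma'\in(\gamma,-E/\omega)$.

\begin{Lemma}\label{lem:laplace}
The function $\hat v$ extends holomorphically to $\gamma-\frac13\le\Re\nu\le\gamma'$ with values in $L^2(d\rho\,dy)$, and there $\|\hat v(\nu)\|\le Ce^{\pi|\Im\nu|/2}$.
\end{Lemma}

\begin{proof}
Let $f=\mathcal Pv$. By Lemma~\ref{lem:red}, $\hat f(\nu)$ is holomorphic and bounded on the strip, with values in the Schwartz functions of $\rho$ with values in $L^2(dy)$. For $\Re\nu>\gamma$ the function $\hat v(\nu)$ belongs to the same space. Let $G(\xi,\eta)$ and $F(\xi,\eta)$ be the Fourier transforms of $\hat v$ and $\hat f$ in $(\rho,y)$. Put $q=\eta^2-E-\omega\nu$, so that $\Re q\ge c>0$ on the strip.

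Since $4s\partial_s^2+4(\nu+1)\partial_s=\partial_\rho^2+(2\nu+1)\rho^{-1}\partial_\rho$, multiplying the equation for $\hat v$ by $\rho$ gives
\[
\partial_\xi\big((\xi^2+q)G\big)-(2\nu+1)\xi G=-\partial_\xi F .
\]
The homogeneous solution is $(\xi^2+q)^{\nu-1/2}$. On the other hand $G$ decays rapidly in $\xi$, because $v$ is smooth at $s=0$. Hence for $\Re\nu>\gamma$ and $\xi\ge0$
\[
G(\xi)=\frac1{\xi^2+q}\int_\xi^\infty\Big(\frac{\xi^2+q}{\xi'^2+q}\Big)^{\nu+1/2}\partial_\xi F(\xi')\,d\xi' .
\]
The quotient has argument in $(-\frac\pi2,\frac\pi2)$ and modulus between $(1+\xi'^2/c)^{-1}$ and $1$. So the right side is holomorphic on the whole strip and satisfies the stated bound. Finally, $G$ is even in $\xi$.
\end{proof}

The exponential loss in this lemma is compensated by analyticity in $t$ away from the axis.

\begin{Lemma}\label{lem:gain}
$\|v(t)\|_{L^2(\rho\ge2D)}\le Ce^{(\gamma-1/8)t}$, where the measure is $d\rho\,dy$.
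\end{Lemma}

\begin{proof}
Let $t_1$ be large. By Proposition~\ref{prop:half}(iii) the region $\rho\ge e^{t_1/4}$ contributes less than any exponential at time $t_1$. So we work in $L^2(\{2D\le\rho\le e^{t_1/4}\}\times\R)$, where $v=h$ for $t\ge t_1/2$.

The function $b(t)=e^{-\gamma t}v(t)$ is bounded on $\R$. By Proposition~\ref{prop:half}(ii), the expression
\[
U(t-\log\rho,\ \rho\cos\vartheta,\ \rho\sin\vartheta,\ y)
\]
is holomorphic in $t+i\vartheta$. Together with (iii) this shows that $b$ extends holomorphically to $\Re t\ge t_1/2$, $|\Im t|\le\pi/3$, with a bound independent of $t_1$. Let
\[
K(t)=e^{-t^2}\,\frac{\sin Yt}{\pi t},\qquad Y=\frac{2t_1}{5\pi} .
\]
We estimate $(K*b)(t_1)=\int K(t)b(t_1-t)\,dt$ in two ways.

First, the range $|t|\ge t_1/2$ is negligible. Push the remaining segment down to $\Im t=-\pi/3$ and split the sine into exponentials. Then move the term containing $e^{iYt}$ up to $\Im t=\pi/3$. The residue at $t=0$ gives
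\[
(K*b)(t_1)=b(t_1)+O\big(e^{-\pi Y/3}\big)+O\big(e^{-t_1^2/4+\pi Y/3}\big).
\]

Second, for small $c>0$ we have
\[
(K*b)(t_1)=\frac1{2\pi i}\int_{\Re\lambda=c}\hat K(\lambda)\,\hat v(\gamma+\lambda)\,e^{\lambda t_1}\,d\lambda,\qquad
\hat K(\lambda)=\frac1{2\sqrt\pi}\int_{-Y}^Ye^{(\lambda-i\sigma)^2/4}\,d\sigma .
\]
By Lemma~\ref{lem:laplace} we may move the contour to $\Re\lambda=-\frac13$. This gives $(K*b)(t_1)=O(e^{-t_1/3+\pi Y/2})$.

With our choice of $Y$ all error terms are $O(e^{-2t_1/15})$, and $\frac2{15}>\frac18$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gain}]
Consider the boxes $B=[\tau,\tau+1]\times[\rho,\rho+1]\times\R$ with $\rho\ge2D$. Proposition~\ref{prop:half} and Lemma~\ref{lem:gain} give
\[
\|u\|_{H^4(B)}\le Ce^{\gamma\tau-\kappa\rho/4},\qquad\|u\|_{L^2(B)}\le C\rho^Ce^{(\gamma-1/8)\tau}.
\]
By interpolation $\|u\|_{H^2(B)}\le C\rho^Ce^{(\gamma-1/16)\tau-\kappa\rho/8}$. Now sum over the boxes.
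\end{proof}

\section{Back to real space}

We choose $\gamma<\gamma_0+\frac1{64}$ in the previous section. Then Proposition~\ref{prop:gain} holds with $\gamma_1=\gamma_0-\frac1{32}$, and
\[
-E-\omega\gamma_1=\kappa^2+\frac\omega{32}.
\]
Define $\mu>\kappa$ by $\mu^2=\kappa^2+\omega/64$. The gain in $\tau$ turns into a gain in $\rho$.

\begin{Lemma}\label{lem:space}
For large $R$ we have $e^{\mu\rho}u\in L^2([0,1]\times[R+2,\infty)\times\R)$.
\end{Lemma}

\begin{proof}
By \eqref{wave} and \eqref{match},
\[
\rho^{-2}u_{\tau\tau}-\omega u_\tau-u_{\rho\rho}-\rho^{-1}u_\rho-u_{yy}+(V-E)u=0 .
\]
Here $|V|\le Z_*/\rho$, since $\Re Q_i\geq\rho^2$ by \eqref{Q}. Let $\phi=\mu N(1-e^{-\rho/N})$, which is bounded and increases to $\mu\rho$ as $N\to\infty$. By Proposition~\ref{prop:gain} the function
\[
g=e^{\phi-\gamma_1\tau}\rho^{1/2}\chi(\rho-R)\,u
\]
lies in $H^2(\{\tau>0\})$. With $\nabla=(\partial_\rho,\partial_y)$ it satisfies
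\[
\rho^{-2}g_{\tau\tau}-\omega g_\tau-\nabla^2g+2\phi'g_\rho+cg=F+e,\qquad c=-E-\omega\gamma_1-\phi'^2\ge\frac\omega{64}.
\]
The term $F$ is supported in $R+1\le\rho\le R+2$ and is bounded in $L^2$ uniformly in $N$. The error satisfies $|e|\le C(R^{-1}+N^{-1})(|g|+|g_\tau|)$.

Multiply by $\bar g-\lambda\bar g_\tau$, where $\lambda=\omega/(4\mu^2)$, take the real part and integrate. The left side gives
\begin{multline*}
\int_{\tau>0}\Big((\lambda\omega-\rho^{-2})|g_\tau|^2+|\nabla g|^2+(c-\phi'')|g|^2-2\lambda\phi'\Re(g_\rho\bar g_\tau)\Big)\\
+\int_{\tau=0}\Big(\frac{\omega+\lambda c}2|g|^2+\frac\lambda2|\nabla g|^2+\frac\lambda{2\rho^2}|g_\tau|^2-\frac1{\rho^2}\Re(g_\tau\bar g)\Big).
\end{multline*}
The boundary integral is nonnegative if $R^{-2}\le\lambda\omega$. Moreover
\[
2\lambda\phi'|g_\rho||g_\tau|\le\frac{\lambda\omega}2|g_\tau|^2+\frac12|g_\rho|^2 .
\]
So for large $R$ and $N$ the error $e$ can be absorbed, and $\|g\|\le C\|F\|$ with $C$ independent of $N$. Let $N\to\infty$.
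\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition~\ref{prop:sc} it suffices to derive a contradiction from the existence of $\psi$. Let
\[
O=\{\Omega\in\C^3:\Omega\cdot\Omega=1,\ |\Omega|<10\}.
\]
This is a connected complex surface containing $S^2$. By Corollary~\ref{cor:holo}, for every $\eta>0$ and large $r$ the function $F_r(\Omega)=\psi(r\Omega)$ is holomorphic on $O$ and
\begin{equation}\label{old}
\sup_O|F_r|\le C_\eta e^{-(\kappa-\eta)r}.
\end{equation}
Choose $\vartheta_0\in(0,1)$ with $\mu_1:=\mu\cos\vartheta_0>\kappa$, and let
\[
K_0=\{\Rot_\tau(\cos\vartheta,0,\sin\vartheta):0\le\tau\le1,\ |\vartheta|\le\vartheta_0\}\subset O,
\]
where the point is given in Cartesian coordinates. The parameters $(\tau,\vartheta)$ extend to a holomorphic chart. For large $r$ we have $F_r=u(\tau,r\cos\vartheta,r\sin\vartheta)$ on $K_0$.

Regard this as a function of $(r,\tau,\vartheta)$ on the box $[r_0,r_0+1]\times[0,1]\times[-\vartheta_0,\vartheta_0]$. By Lemma~\ref{lem:space} its $L^2$-norm is $O(e^{-\mu_1r_0})$. By Corollary~\ref{cor:holo} and Cauchy's estimates its $C^1$-norm is $O(e^{-(\kappa-\eta)r_0})$ for every $\eta>0$. The inequality $\|f\|_\infty\le C\|f\|_{L^2}^{2/5}\|f\|_{C^1}^{3/5}$ on a three-dimensional box yields a number $\mu_2>\kappa$ with
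\[
\sup_{K_0}|F_r|\le Ce^{-\mu_2r}.
\]
Combining this with \eqref{old} in Theorem~\ref{thm:two}, we find for every $\eta>0$ and large $r$
\[
\sup_{S^2}|F_r|\le C_\eta\exp\big(-(\theta\mu_2+(1-\theta)(\kappa-\eta))\,r\big),
\]
where $\theta$ does not depend on $\eta$. For small $\eta$ the rate exceeds $\kappa$. This contradicts the definition of $\kappa$.
\end{proof}

\appendix
\section{Computations}

We prove the two estimates used in Lemma~\ref{lem:exist}. Constants depend only on $M$ and $d$.

\subsection{The weights}
The function $TP_l(T)$ is strictly decreasing, and $P_l\ge-1/(4R^2)$. For fixed $c>0$ the equation $P_l(T)=c$ has exactly one positive root, and $P_l<c$ precisely to the right of it. Solving the quadratic equation shows that the root is comparable to $l+R$, uniformly in $l\ge0$ and $R\ge1$.

In particular $\theta_l=M$ for $T\ge C(l+R)$, which gives the second part of \eqref{weights}. The difference $\theta_l-\theta_{l+1}$ lies in $[0,1/T]$. It vanishes unless $P_l<M+d$ and $P_{l+1}>d$, and this forces $T$ to be comparable to $l+R$. So its integral is bounded, which gives the first part. We also note that
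\begin{equation}\label{Ptheta}
M-\frac1{4R^2}\le P_l+\theta_l\le\max\{P_l,M+d\}.
\end{equation}

\subsection{The solution operators}

\begin{Lemma}\label{lem:kernel}
For large $R$ there are operators $\mathcal G_n$, numbers $\sigma_n$ and functions $b_n^0$ with the properties stated in Step~2 of the proof of Lemma~\ref{lem:exist}.
\end{Lemma}

\begin{proof}
A homogeneous solution is $b(T)=T^{l-1/2}e^{\eps_nT-R^2/4T}$. Put $B=\log(W_lb)$, so that $B'=P_l+\theta_l+\eps_n$.

If $n$ is open, then $B'\ge d$ by \eqref{Ptheta}. We set
\[
\mathcal G_nF(T)=-\int_T^\infty\frac{b(T)}{b(T')}F(T')\,dT'
\]
and obtain $\int W_l|\mathcal G_nF|\le d^{-1}\int W_l|F|$.

Now let $n$ be closed and put $\lambda=-\eps_n\ge M+2d$. Define $T_*<T_1$ by $P_l(T_*)=\lambda$ and $P_l(T_1)=M+d$. Since $TP_l$ decreases, $P_l\ge\lambda T_*/T$ for $T\le T_*$ and $P_l\le\lambda T_*/T$ for $T\ge T_*$. Together with \eqref{Ptheta} this shows that $B$ has its maximum at $T_*$ and that
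\begin{equation}\label{Bprime}
|B'(T)|\ge d\,|1-T_*/T| .
\end{equation}
Consider the solution
\[
\tilde b(T)=\int_{T_*}^T\frac{b(T)}{b(T')}F(T')\,dT' .
\]
We have $\int W_l|\tilde b|\le\int\varrho\,W_l|F|$. Here $\varrho(T')$ is the integral of $e^{B(T)-B(T')}$ over those $T$ which are separated from $T_*$ by $T'$. Put $\delta=|1-T_*/T'|$. By \eqref{Bprime},
\[
\varrho(T')\le\frac1{d\delta},\qquad
\varrho(T')\le\int_0^\infty\exp\Big(-\frac{dx^2}{2(T_*+x)}\Big)dx\le C(1+\sqrt{T_*}).
\]
With $\sigma_n=1/4T_*$ we have $\delta=4T_*|1/4T'-\sigma_n|$. Hence
\[
\varrho(T')\le C\big(1+\delta^{-1/3}T_*^{1/3}\big)\le C\Big(1+\Big|\frac1{4T'}-\sigma_n\Big|^{-1/3}\Big).
\]

Let $b_n^0=b/\int b$ and $\mathcal G_nF=\tilde b-b_n^0\int\tilde b$. It remains to show that $\int W_lb\le C\int b$. We have $W_l=1$ on $(0,T_1]$ and $B'\le-d$ on $[T_1,\infty)$. Therefore
\[
\int W_lb\le\int b+\frac{b(T_1)}d .
\]
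Since $T_1\ge cR$, for large $R$ we have
\[
P_l(T_1-1)\le\Big(\frac{T_1}{T_1-1}\Big)^2\Big(M+d+\frac1{2T_1}\Big)\le M+2d\le\lambda .
\]
So $T_*\le T_1-1$. As $b$ decreases on $[T_*,\infty)$, we conclude that $b(T_1)\le\int b$.
\end{proof}

\end{document}
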